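\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Law}{Law}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent$\diamond$ \textsc{Step #1}: #2}

\title[Coulomb and vortex diffusions on co-evolutionary networks]{Mean field limit of Coulomb and vortex diffusions on co-evolutionary networks}
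\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a co-evolutionary network every ordered pair of agents carries its own adaptive weight. Mean-field limits for such systems are known for Lipschitz forces. The methods that reach Coulomb forces rely on an energy or on control of the divergence of the drift, and adaptive weights destroy both. We prove the mean-field limit for diffusions interacting through the repulsive Coulomb force in dimensions two and three, or through the Biot--Savart kernel, with nonlinear plasticity and arbitrary non-symmetric initial weights of mean-field size. The force is not truncated, the time interval is arbitrary, and the initial density is only bounded. With high probability no collision occurs, and all $N$ trajectories stay within $(\log N)^CN^{-1/d}$ of independent nonlinear processes. The limit is a path-dependent McKean--Vlasov system on a probability-graphon, which we show to be globally well posed. The proof uses no energy or entropy of the particle system. It rests on the fact that the noise restores a density bound at the inter-particle scale faster than the interaction can destroy it.
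\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The classical theory of mean-field limits treats identical agents coupled by a Lipschitz force. It has been extended in two directions. One allows the singular forces of electrostatics and fluid mechanics. The other replaces the uniform coupling by a network, which may adapt to the states of the agents. The two extensions have developed largely apart, because the first exploits algebraic properties of the uniform coupling that the second gives up.

In this paper we treat both at once. For $d\in\{2,3\}$ and $\nu>0$ we consider
\begin{equation}\label{eq:particles}
\begin{aligned}
&dX_i(t)=\frac1N\sum_{j\ne i}w_{ij}(t)\,K(X_i(t)-X_j(t))\,dt+\sqrt{2\nu}\,dB_i(t),\\
&\frac{d}{dt}w_{ij}(t)=\Gamma(X_i(t),X_j(t),w_{ij}(t)),\qquad w_{ij}(0)=w_{ij}^0,
\end{aligned}
\end{equation}
where $1\le i,j\le N$ and the $B_i$ are independent Brownian motions in $\R^d$. This is the model of Cabrera-Nyst and Poyato \cite{CP}, whose weights are our $w_{ij}/N$. They take $K$ bounded and Lipschitz. Our main examples are the Coulomb force $K(x)=x/|x|^d$ with nonnegative weights, and the Biot--Savart kernel $K(x)=x^\perp/(2\pi|x|^2)$ with weights of either sign.

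\subsection{Review of previous literature}\phantom{=}

\medskip
$\diamond$ \textbf{Regular forces on networks.}
For static weights, Sznitman's coupling \cite{Sz} and the related stability estimates have been extended to graphons and to sparse networks \cite{BCW,CM,JPS}. Entropy estimates are given in \cite{LYZ}. Adaptive weights are treated in \cite{Ayi,GKX,Ry,Th,Zh}. For nonlinear plasticity and general dense initial networks, the limit was identified in \cite{CP} as a path-dependent McKean--Vlasov system on a probability-graphon \cite{ADW,LS}. Fournier and Zhou \cite{FZ} allow Brownian noise in the weights. These results do not cover Coulomb singularities.

\medskip
$\diamond$ \textbf{Singular forces with uniform weights.}
The viscous vortex model was treated by Osada \cite{Os} and by Fournier, Hauray and Mischler \cite{FHM}, and quantitatively by Jabin and Wang \cite{JW}. Coulomb forces are handled by the modulated energy \cite{Se} and the modulated free energy \cite{BJW}. Hierarchies and duality are used in \cite{BDJ,BJS}. Arguments that need no structure cover less singular forces, such as $K\in L^p$ with $p>d$ \cite{HRZ}. Direct comparisons of trajectories, as in \cite{Ha,HJ,LP}, require a sub-Coulomb singularity or a cut-off.

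\medskip
$\diamond$ \textbf{Singular forces with heterogeneous weights.}
The closest results concern weights with a single index, $w_{ij}=w_j$. These may be static, as the circulations in \cite{FHM,WZZ}, or time-dependent \cite{BCH,BCJ}. All agents then feel the same force field, generated by one weighted empirical measure.

For \eqref{eq:particles} there is no such common field. There is no coercive energy either, since $(w_{ij})$ need not be symmetric or positive semidefinite. The law of the positions is transported by the fields $\E[w_{ij}(t)\mid X(t)]\,K(X_i-X_j)$, whose divergence is not controlled even if $\divop K=0$. Finally, $K\notin L^2_{\rm loc}$, so the usual entropy estimate on path space diverges. We know of no earlier mean-field limit for Coulomb or Biot--Savart forces with adaptive two-index weights. For the three-dimensional Coulomb force we know of none on a general static network.

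\subsection{Our main result}

We fix $T>0$, $L\ge1$ and a closed interval $\cI\subset\R$, and we set $\cI_0=\cI\cap[-L,L]$.

\begin{assumption}[On the interaction kernel]\label{as:K}~
\begin{enumerate}[label=(\roman*)]
\item \textbf{(Coulomb size)} $K\in C^1(\R^d\setminus\{0\};\R^d)$, and
\[|K(x)|\le L(1+|x|^{1-d}),\qquad|\nabla K(x)|\le L(1+|x|^{-d}).\]
\item \textbf{(No singular attraction)} $K=K^{\rm s}+K^{\rm b}$, where $|K^{\rm b}|\le L$ and, for every $w\in\cI$,
\[w\,x\cdot K^{\rm s}(x)\ge0\ \text{ for }x\ne0,\qquad w\divop K^{\rm s}\ge0\ \text{ in }\mathcal D'(\R^d).\]
\end{enumerate}
\end{assumption}

\begin{assumption}[On the plasticity function and the weights]\label{as:G}
The function $\Gamma$ is $L$-Lipschitz, and $|\Gamma(x,y,w)|\le L(1+|w|)$. It is nonnegative at the left endpoint of $\cI$ and nonpositive at the right endpoint, when these are finite. The initial weights are arbitrary numbers in $\cI_0$.
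\end{assumption}

\begin{assumption}[On the initial data]\label{as:X}
The $X_i(0)$ are independent, and independent of the Brownian motions. The averaged law $\frac1N\sum_i\Law(X_i(0))$ has density at most $L$ and second moment at most $L$.
\end{assumption}

The Coulomb force satisfies Assumption \ref{as:K} with $\cI=[0,\infty)$, and the Biot--Savart kernel with $\cI=\R$. Random initial weights are discussed in Section \ref{sec:special}.

Let $\cC=C([0,T],\R^d)$. For $x,\gamma\in\cC$, let $\Phi_t(x,\gamma,w)$ be the value at time $t$ of the solution of $u'=\Gamma(x,\gamma,u)$ with $u(0)=w$. The limit system of \cite{CP}, with its transport equation solved along characteristics, reads
\begin{equation}\label{eq:limit}
\begin{aligned}
&dX^\xi(t)=b^\xi[\mu,q_0](t,X^\xi)\,dt+\sqrt{2\nu}\,dB(t),\qquad X^\xi(0)\sim\mu_0^\xi,\qquad\mu^\xi=\Law(X^\xi),\\
&b^\xi[\mu,q](t,x)=\int_0^1\int_{\cC}\int_{\cI_0}\Phi_t(x,\gamma,w)\,K(x(t)-\gamma(t))\,q^{\xi,\xi'}(dw)\,\mu^{\xi'}(d\gamma)\,d\xi'.
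\end{aligned}
\end{equation}
Here $\xi\in[0,1]$ is a label, and $(\mu_0^\xi)$ and $(q_0^{\xi,\xi'})$ are measurable families of probability measures on $\R^d$ and $\cI_0$. The total density and the network at time $t$ are
\[\rho_t=\int_0^1\Law(X^\xi(t))\,d\xi,\qquad q_t^{\xi,\xi'}=(\Phi_t)_\#\big(\mu^\xi\otimes\mu^{\xi'}\otimes q_0^{\xi,\xi'}\big).\]
The data $(\mu_0,q_0)$ are \emph{admissible} if $\rho_0$ has density and second moment at most $L$. A solution is \emph{bounded} if $\sup_{t\le T}\|\rho_t\|_\infty<\infty$.

With $I_i^N=[\frac{i-1}N,\frac iN)$, the particle system defines the admissible data
\begin{equation}\label{eq:stepdata}
\mu_0^{N,\xi}=\Law(X_i(0)),\qquad q_0^{N,\xi,\xi'}=\delta_{w_{ij}^0},\qquad(\xi,\xi')\in I_i^N\times I_j^N.
\end{equation}
Given a bounded solution $\mu^N$ with these data, let $\bar X_i$ solve the SDE in \eqref{eq:limit} with a label in $I_i^N$, initial value $X_i(0)$ and noise $B_i$. Set $\bar w_{ij}(t)=\Phi_t(\bar X_i,\bar X_j,w^0_{ij})$. The processes $\bar X_i$ are independent. As in \cite{CP}, we call them the \emph{independent projection} of \eqref{eq:particles}.

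\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $\nu>0$, and let Assumptions \ref{as:K}--\ref{as:X} hold. There is a constant $C=C(d,\nu,T,L)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all admissible data, \eqref{eq:limit} has a unique bounded solution, and $\sup_{t\le T}\|\rho_t\|_\infty\le C$.
\item With probability at least $1-CN^{-1/3}$, the system \eqref{eq:particles} has no collision in $[0,T]$, and
\begin{equation}\label{eq:rate}
\max_{i,j}\sup_{t\le T}\Big(|X_i(t)-\bar X_i(t)|+|w_{ij}(t)-\bar w_{ij}(t)|\Big)\le\frac{(\log N)^C}{N^{1/d}}.
\end{equation}
\item Every sequence of such systems has a subsequence along which, after relabeling, the empirical measure of the trajectories converges to the bounded solution $\mu$ of \eqref{eq:limit} for some admissible data, and the empirical network converges to $q_t$.
\end{enumerate}
\end{theorem}

The modes of convergence in (iii) are stated in Theorem \ref{thm:complete}. The right-hand side of \eqref{eq:rate} is the inter-particle distance, up to logarithms. No measure with $N$ atoms is closer than $cN^{-1/d}$ to a bounded density in the Wasserstein distance. In that distance, the singular interaction therefore costs only logarithmic factors beyond the error of discretization. Assumption \ref{as:K}(ii) cannot simply be removed, since the attractive case contains the Keller--Segel equation, which can blow up.

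The proof of (ii) is a bootstrap over three length scales. Suppose that the particles are within a mesoscopic distance of the independent ones. Then their density is bounded at that scale, and over a short time the noise transfers the bound down to the inter-particle distance. Below that distance the only strong interactions are isolated binary encounters, whose total effect is small for any adapted weights with values in $\cI$. The coupling can then be estimated as if the force were truncated at the inter-particle distance. A last use of the noise replaces the Lipschitz constant $\log N$ of the truncated force by $\log\log N$. For (i), we use that the weights are Lipschitz in time, and freeze them on short intervals to recover a drift with nonnegative divergence.

Several ingredients are borrowed. Comparison of trajectories in the maximum norm is in the spirit of \cite{Ha,HJ,LP}. Neglecting the drift over a short time to exploit Gaussian smoothing is the device of Fournier and Printems \cite{FP}. It\^o's formula for pair distances, with binary and triple collisions treated separately, appears in \cite{FJ}. The heat kernel bound is Nash's \cite{Na}. The compactness of the data and the passage to the limit in the cut distance come from \cite{CP}.

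Section \ref{sec:prelim} collects the basic estimates. Section \ref{sec:independence} proves \eqref{eq:rate}, assuming a density bound for the independent projection. Section \ref{sec:wp} proves that bound and part (i). Section \ref{sec:stability} treats the dependence on the data, and Section \ref{sec:proof} completes the proof. Examples and an extension to attractive planar forces are in Section \ref{sec:special}. Appendix \ref{app} contains two standard bounds for It\^o processes.

\medskip
\textbf{Notation.}
We rescale space so that $2\nu=1$, which only changes $L$. Constants $C,c$ depend on $d,T,L$, and on the density bound $M$ when one is assumed. We write $\|x\|_t=\sup_{s\le t}|x(s)|$, and $g_t$ for the centered Gaussian density with covariance $t\,\mathrm{Id}$. The norm $\|\cdot\|_{\BL}$ is the maximum of the supremum norm and the Lipschitz constant, and $d_{\BL}$ is the dual distance. For $0<a\le1$ we set
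\[\kappa(x)=1+|x|^{1-d},\qquad\kappa_a(x)=1+(|x|\vee a)^{1-d},\qquad k_a(x)=1+(|x|\vee a)^{-d},\]
and $K_a=K*g_{a^2}$, $K_0=K$. Finally, $\omega(r)=r\log(e+1/r)$ and $\omega(0)=0$. We use Osgood's lemma in the following form: if $u\ge0$ is bounded and $u(t)\le u_0+C\int_0^t\omega(u)\,ds$ on $[0,T]$, then $\sup u$ is at most a function of $(u_0,C,T)$ that tends to zero with $u_0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fibered measures and probability-graphons}

For measurable families $(\mu^\xi)$, $(\tilde\mu^\xi)$ of laws on $\R^d$ or on $\cC$, set $d_1(\mu,\tilde\mu)=\int_0^1W_1(\mu^\xi,\tilde\mu^\xi)\,d\xi$. This distance is complete on families with integrable first moment. We also regard a family as the measure $\mu^\xi(dx)\,d\xi$. For probability-graphons, that is, measurable families $(q^{\xi,\xi'})$ of laws on $\R$, the cut distance is
\[d_\square(q,\tilde q)=\sup_{\|\phi\|_{\BL}\le1}\ \sup_{S,S'\subset[0,1]}\Big|\iint_{S\times S'}\int\phi\,d(q^{\xi,\xi'}-\tilde q^{\xi,\xi'})\,d\xi\,d\xi'\Big|.\]
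Splitting into positive and negative parts gives
\begin{equation}\label{eq:cutop}
\int_0^1\Big|\int_0^1\psi(\xi')\int\phi\,d(q^{\xi,\xi'}-\tilde q^{\xi,\xi'})\,d\xi'\Big|\,d\xi\le4\|\phi\|_{\BL}\|\psi\|_\infty\,d_\square(q,\tilde q).
\end{equation}
A \emph{relabeling} composes all label variables with one measure-preserving bijection of $[0,1]$.

\begin{theorem}[{\cite[Section 2.3]{CP}, extending \cite{ADW}}]\label{thm:compact}
Let $\mu_0^N$ be families of laws on $\R^d$ whose averages are tight, and let $q_0^N$ be probability-graphons on a fixed compact interval. Along a subsequence, and after relabeling each pair $(\mu_0^N,q_0^N)$, there is $(\mu_0,q_0)$ such that
\[\int_0^1d_{\BL}(\mu_0^{N,\xi},\mu_0^\xi)\,d\xi+d_\square(q_0^N,q_0)\longrightarrow0.\]
\end{theorem}

If the data are admissible, so is their limit, and the bound on second moments gives $d_1(\mu_0^N,\mu_0)\to0$ by truncation of test functions.

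\subsection{The mollified kernel}

\begin{lemma}\label{lem:kernel}
Under Assumption \ref{as:K}(i), for $0<a\le1$ we have $|K_a|\le C\kappa_a$, $|\nabla K_a|\le Ck_a$, and
\begin{align}
|K_a(x)-K_a(y)|&\le C|x-y|\,\big(k_a(x)+k_a(y)\big),\label{eq:lip}\\
|K(x)-K_a(x)|&\le C|x|^{1-d}\one_{|x|<a}+Ca\,k_a(x).\label{eq:moll}
\end{align}
\end{lemma}

\begin{proof}
We have $\kappa*g_{a^2}\le Ca^{1-d}$ and $\kappa*|\nabla g_{a^2}|\le Ca^{-d}$. This proves the pointwise bounds for $|x|\le a$. For $|x|>a$, use a smooth cut-off to write $K=K'+K''$, with $K'$ supported in $B(0,|x|/2)$ and $K''$ vanishing on $B(0,|x|/4)$. Then $\|K'\|_1\le C(|x|+|x|^d)$, and $K''$ has Lipschitz constant at most $Ck_a(x)$. For $|z|\ge|x|/2$ we have $g_{a^2}(z)\le Ca|x|^{-d-1}$ and $|\nabla g_{a^2}(z)|\le C|x|^{-d-1}$. Hence $|\nabla K_a(x)|\le Ck_a(x)$ and $|K(x)-K_a(x)|\le Cak_a(x)\le C\kappa_a(x)$.

If $2|x-y|$ is at most $|x|\vee a$ or at most $|y|\vee a$, the mean value theorem gives \eqref{eq:lip}. Otherwise we bound the two terms separately, using $\kappa_a(x)\le C(|x|\vee a)k_a(x)$.
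\end{proof}

\subsection{Density bounds at a given scale}

\begin{definition}
For $\Lambda\ge1$, a probability measure $m$ on $\R^d$ is \emph{$\Lambda$-spread at scale $a$} if $m(B(y,a))\le\Lambda a^d$ for every $y$.
\end{definition}

By covering, such a measure is $C\Lambda$-spread at all larger scales. It remains $C\Lambda$-spread at scale $a$ if its mass is moved by at most $a$. Summing over dyadic shells gives, for $a\le h\le1$ and $t\ge a^2$,
\begin{equation}\label{eq:sums}
\kappa_h*m\le C\Lambda,\qquad k_h*m\le C\Lambda\log(e+1/h),\qquad g_t*m\le C\Lambda.
\end{equation}
If $m$ has density at most $\Lambda$, these bounds hold at all scales, and \eqref{eq:moll} gives
\begin{equation}\label{eq:sums2}
\kappa*m\le C\Lambda,\qquad|K-K_h|*m\le C\Lambda\,\omega(h).
\end{equation}
From now on,
\[\lambda=\log N,\qquad\eps=(\lambda^2/N)^{1/d}.\]

\begin{lemma}\label{lem:conc}
Let $(Z_j,V_j)$ be at most $N$ independent pairs of random vectors in $\R^d$. Assume that $\frac1N\sum_j\Law(Z_j)$ has density at most $\Lambda\ge1$, and that $N$ is large in terms of $\Lambda$. Each of the following holds with probability at least $1-Ne^{-\lambda^2}$.
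\begin{enumerate}[label=(\roman*)]
\item Every ball of radius $\eps$ contains at most $C\Lambda N\eps^d$ of the points $Z_j$.
\item $|\frac1N\sum_j(V_j-\E V_j)|\le\lambda\eps$, provided that $|V_j|\le\Lambda\kappa_\eps(y-Z_j)$ for some fixed $y$ and all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of side $\eps$. The expected number $a_Q$ of points in $Q$ is at most $\Lambda\lambda^2$, and $\sum_Qa_Q\le N$. With $n=\lceil e^2\Lambda\lambda^2\rceil$, the probability that some cube contains $n$ points is at most
\[\sum_Q\frac{a_Q^n}{n!}\le N\Big(\frac{e\Lambda\lambda^2}n\Big)^n\le Ne^{-n}.\]
This proves (i). For (ii), each summand $V_j/N$ is $O(\eps^{1-d}/N)=O(\eps/\lambda^2)$. Since $\kappa_\eps^2\le2\eps^{2-d}k_\eps$, the total variance is $O(\eps^{2-d}\lambda/N)=O(\eps^2/\lambda)$. Bernstein's inequality bounds the probability of failure by $2d\exp(-c_\Lambda\lambda^3)$.
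\end{proof}

\subsection{The equation in a given environment}

By Assumption \ref{as:G} and Gr\"onwall's lemma, the map $(t,x,\gamma,w)\mapsto\Phi_t(x,\gamma,w)$ is bounded and Lipschitz on $[0,T]\times\cC^2\times\cI_0$. It takes values in $\cI$ and depends only on the paths up to time $t$. We write $b_a^\xi[\mu,q]$ for the drift in \eqref{eq:limit} with $K_a$ in place of $K$.

\begin{lemma}\label{lem:frozen}
Suppose that $\mu$ satisfies $\sup_t\|\rho_t\|_\infty\le M$. For $0\le a\le1$, the drift $b_a=b_a^\xi[\mu,q]$ satisfies
\[|b_a|\le C,\qquad|b_a-b_0|\le C\omega(a),\qquad|b_a(t,x)-b_a(t,y)|\le C\omega(\|x-y\|_t).\]
The equation $dX=b_a(t,X)\,dt+dB$ has a unique solution for every initial value and every continuous path $B$. The solution is non-anticipative, and measurable in $\xi$, the initial value and $B$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:sums2}. For $a>0$, \eqref{eq:lip} and \eqref{eq:sums} show that $b_a$ is Lipschitz in the path, with constant $C\log(e+1/a)$. This gives the third bound when $r=\|x-y\|_t\le a$. When $r>a$, we first replace $b_a$ by $b_{r\wedge1}$. The equation is classical for $a>0$. By Osgood's lemma its solutions converge uniformly as $a\to0$, and the limit is the only solution for $a=0$.
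\end{proof}

\section{Propagation of independence}\label{sec:independence}

\begin{proposition}\label{prop:independence}
Let Assumptions \ref{as:K}--\ref{as:X} hold. Suppose that \eqref{eq:limit} with the data \eqref{eq:stepdata} has a solution with $\sup_t\|\rho_t\|_\infty\le M$. Then Theorem \ref{thm:main}(ii) holds, with $C$ depending also on $M$.
\end{proposition}

We may assume that $N$ is large. In this section $A\lesssim A'$ means $A\le\lambda^CA'$, and an event is \emph{negligible} if its probability is at most $CN^{-1/3}$. The \emph{grid times} are the multiples of $N^{-4}$ in $[0,T]$. The filtration $(\cF_t)$ is generated by the initial data and the noises, with the usual augmentation.

\subsection{The stopping time}

The system \eqref{eq:particles} has a unique strong solution up to the collision time
\[\zeta=\lim_{n\to\infty}\inf\{t:\min_{i\ne j}|X_i(t)-X_j(t)|\le1/n\}.\]
Let $b_i$ and $\bar b_i$ be the drifts of $X_i$ and $\bar X_i$, and let $m_t$ and $\bar m_t$ be the empirical measures of the two systems at time $t$. Set
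\[\Delta_i=X_i-\bar X_i,\qquad D(t)=\max_i\|\Delta_i\|_t,\qquad R_{ij}=|X_i-X_j|,\qquad F_i=\frac1N\sum_{j\ne i}R_{ij}^{1-d}\one_{R_{ij}<\eps}.\]
We use three scales $\delta\ll\eps\ll\ell$, where
\[\ell=N^{-3/10},\qquad\delta=N^{-\frac7{4(d-1)}}.\]
Let $\tau$ be the infimum of the times $t<\zeta\wedge T$ at which one of the following conditions fails, with $\tau=\zeta\wedge T$ if there is no such time:
\begin{enumerate}[label=(\alph*)]
\item $D(t)\le\ell$;
\item $m_t$ is $\lambda$-spread at scale $\eps$;
\item the positions of any three distinct agents form a set of diameter at least $2\delta$;
\item $\max_i\int_0^tF_i\,ds\le1$.
\end{enumerate}
We will improve all four conditions on $[0,\tau)$. By (b) and \eqref{eq:sums},
\begin{equation}\label{eq:bF}
|b_i(t)|\le C(\lambda+F_i(t)),\qquad t<\tau.
\end{equation}
With $n_{ij}=(X_i-X_j)/R_{ij}$, It\^o's formula gives, on $[0,\zeta)$,
\begin{equation}\label{eq:radial}
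dR_{ij}=\Big(\frac{d-1}{R_{ij}}+v_{ij}\Big)dt+\sqrt2\,d\beta_{ij},\qquad v_{ij}=n_{ij}\cdot(b_i-b_j).
\end{equation}
Here $\beta_{ij}=2^{-1/2}\int n_{ij}\cdot d(B_i-B_j)$ is a real Brownian motion, once $n_{ij}$ is extended past $\zeta$ by a constant unit vector.

The reflection principle and a union bound over grid times and dyadic $h$ show that, outside a negligible event,
\begin{equation}\label{eq:modulus}
|B_i(t)-B_i(s)|+|\beta_{ij}(t)-\beta_{ij}(s)|\le\lambda h\qquad\text{for all }i\ne j,\ h\ge N^{-2},\ |t-s|\le h^2.
\end{equation}
The drifts $\bar b_i$ are bounded. Lemma \ref{lem:conc}(i) at grid times and \eqref{eq:modulus} therefore show that, outside a negligible event,
\begin{equation}\label{eq:barspread}
\bar m_t\text{ is $C$-spread at scale $\eps$ for all }t\le T.
\end{equation}

\subsection{Binary encounters}

\begin{lemma}\label{lem:binary}
Outside a negligible event, for all $i$, all $h\ge\delta$ and all $s<t<\tau$ with $t-s\le h^2$,
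\begin{align}
\int_s^tF_i\,dr&\lesssim\frac{h^{3-d}}N+\eps h^2,\label{eq:near}\\
\int_s^t|b_i|\,dr&\lesssim\frac{h^{3-d}}N+h^2.\label{eq:disp}
\end{align}
In particular, $\int_0^\tau F_i\,dr\lesssim\eps$.
\end{lemma}

\begin{proof}
\step{1}{Two estimates in dimension three.}
Let $d=3$, and suppose that $R=R_{ij}\le\delta$ at a time before $\tau$. The mutual interaction contributes to $v_{ij}$ the quantity
\[\frac1N\big(w_{ij}\,n_{ij}\cdot K(X_i-X_j)+w_{ji}\,n_{ji}\cdot K(X_j-X_i)\big),\]
which is at least $-C$ by Assumption \ref{as:K}(ii). By (c), every other agent is at distance at least $\delta$ from both $X_i$ and $X_j$. By (b), at most $2\lambda^3$ agents are within $\eps$ of one of them. Hence $-v_{ij}\lesssim1+N^{-1}\delta^{-2}\le2N^{3/4}$. Since $\delta=N^{-7/8}$, we obtain
\begin{equation}\label{eq:vlower}
v_{ij}\ge-\frac1{4R}\qquad\text{whenever }R\le\delta\text{ and }t<\tau.
\end{equation}

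By \eqref{eq:radial}, the drift of $R^{-1/2}$ is $-\frac14R^{-5/2}-\frac12v_{ij}R^{-3/2}$. It is nonpositive when $R\le\delta$. By \eqref{eq:bF} and (d), the time integral $P_t$ of its positive part is at most $C\lambda\delta^{-3/2}\le N^2$ for $t<\tau$. Thus $R^{-1/2}+N^2-P$ is a local supermartingale on $[0,\tau)$ which dominates $R^{-1/2}$. By Assumption \ref{as:X}, all initial distances exceed $1/N$, except with probability $C/N$. The maximal inequality at level $N^5$ and a union bound over pairs give, outside a negligible event,
\begin{equation}\label{eq:mindist}
R_{ij}(t)\ge N^{-10}\qquad\text{for all }i\ne j,\ t<\tau.
\end{equation}

Next, apply the exponential martingale inequality to each pair and each grid time $s$. Except with probability $N^{-10}$ for each,
\begin{equation}\label{eq:expmart}
-\sqrt2\int_s^t\frac{d\beta_{ij}}{R_{ij}}\le\frac14\int_s^t\frac{dr}{R_{ij}^2}+40\lambda\qquad\text{for all }t\in[s,\tau).
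\end{equation}
The union of the exceptional events is negligible.

\step{2}{Short intervals.}
Let $d\in\{2,3\}$. Take a grid time $s$, a scale $h\in[\delta,2\eps]$, and $t\in[s,s+h^2]$ with $t<\tau$. Set
\[J(t)=\max_i\int_s^tF_i\,dr,\qquad Q_{ij}=\int_s^tR_{ij}^{1-d}\,dr.\]
Assume for the moment that $J=J(t)\le\eps$. By \eqref{eq:bF} and \eqref{eq:modulus}, no agent moves by more than $3\lambda\eps$ during $[s,t]$. So only agents with $R_{ij}(s)\le7\lambda\eps$ contribute to $F_i$, and by (b) their number is $\lesssim1$. Therefore
\begin{equation}\label{eq:JQ}
J\lesssim\frac1N\max\{Q_{ij}:R_{ij}(s)\le7\lambda\eps\}.
\end{equation}

If $d=2$, integrating \eqref{eq:radial} gives
\[Q_{ij}\le|R_{ij}(t)-R_{ij}(s)|+\sqrt2|\beta_{ij}(t)-\beta_{ij}(s)|+\int_s^t(|b_i|+|b_j|)\,dr\le C(\lambda h+J).\]
Hence $J\lesssim(h+J)/N$, and so $J\lesssim h/N$.

If $d=3$, It\^o's formula for $\log R_{ij}$ gives
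\[Q_{ij}=\log\frac{R_{ij}(t)}{R_{ij}(s)}-\sqrt2\int_s^t\frac{d\beta_{ij}}{R_{ij}}-\int_s^t\frac{v_{ij}}{R_{ij}}\,dr.\]
For the pairs in \eqref{eq:JQ} we have $R_{ij}(t)\le1$, so the first term is at most $10\lambda$ by \eqref{eq:mindist}. The second is bounded by \eqref{eq:expmart}. For the third we use \eqref{eq:vlower} where $R_{ij}\le\delta$, and \eqref{eq:bF} with Young's inequality elsewhere. In both cases
\[-\frac{v_{ij}}{R_{ij}}\le\frac1{4R_{ij}^2}+C\lambda^2+\frac C\delta(F_i+F_j).\]
It follows that $Q_{ij}\le C(\lambda+J/\delta)$. Then \eqref{eq:JQ} gives $J\lesssim N^{-1}+N^{-1/8}J$, and so $J\lesssim1/N$.

In both dimensions, $J\le\eps$ implies $J\lesssim h^{3-d}/N$, and in particular $J\le\eps/2$. Since $J$ is continuous in $t$ and $J(s)=0$, the assumption $J\le\eps$ is always satisfied.

\step{3}{General intervals.}
If $h\le\eps$ and $s$ is arbitrary, we replace $s$ by the preceding grid time and $h$ by $2h$. This is allowed because $N^{-4}\le\delta^2$. If $h>\eps$, we split $[s,t]$ into at most $2h^2/\eps^2$ intervals of length at most $\eps^2$, and use $\eps^{1-d}/N\le\eps$. This proves \eqref{eq:near}, and \eqref{eq:disp} follows from \eqref{eq:bF}.
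\end{proof}

\subsection{The noise restores the microscopic density}

By \eqref{eq:disp}, over a short time $h^2$ the drift moves an agent much less than the noise does. The next two lemmas use this to pass from one scale to a smaller one.

\begin{lemma}\label{lem:density}
There is a constant $\Lambda$, independent of $N$, such that outside a negligible event both $m_t$ and $\bar m_t$ are $\Lambda$-spread at scale $\eps$ for all $t<\tau$.
\end{lemma}

\begin{proof}
For $\bar m_t$ this is \eqref{eq:barspread}. Fix a grid time $t$, let $s=(t-\ell^2)_+$, and set
\[Z_j=X_j(s)+B_j(t)-B_j(s).\]
If $s=0$, the $Z_j$ are independent with averaged density at most $L$. If $s>0$, consider the $\cF_s$-measurable event that $s<\tau$ and that $\bar m_s$ satisfies \eqref{eq:barspread}. On this event (a) gives
\[m_s(B(y,\ell))\le\bar m_s(B(y,2\ell))\le C\ell^d.\]
Conditionally on $\cF_s$, the $Z_j$ are then independent with averaged density $g_{\ell^2}*m_s\le C$.

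We apply Lemma \ref{lem:conc}(i) and take a union bound. Outside a negligible event, the empirical measure of the $Z_j$ is $C$-spread at scale $\eps$ for every grid time $t<\tau$. If $t'\in[t,t+N^{-4}]$ and $t'<\tau$, then \eqref{eq:disp} and \eqref{eq:modulus} give $|X_j(t')-Z_j|\lesssim\ell^2=N^{-3/5}$. Thus $|X_j(t')-Z_j|\le\eps$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:triple}
Outside a negligible event, any three distinct agents form a set of diameter at least $3\delta$, at time $0$ and at all times $t<\tau$.
\end{lemma}

\begin{proof}
For $N$ independent points with averaged density at most $L$, the expected number of triples of diameter at most $r$ is bounded by
\begin{equation}\label{eq:indtriples}
N(CNr^d)^2\le CN^3r^{2d}.
\end{equation}
This settles the time $0$.

Let $\Omega_t\in\cF_t$ be the event that $t<\tau$ and that \eqref{eq:disp}, with the constant found above, holds on all subintervals of $[0,t]$. These events decrease in $t$. Let $\mathcal T(t,r)$ be the expectation of $\one_{\Omega_t}$ times the number of triples of diameter at most $r$ at time $t$. We claim that
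\begin{equation}\label{eq:triples}
\mathcal T(t,r)\lesssim N^3r^{2d}\qquad\text{for all }t\le T,\ r\ge\delta.
\end{equation}
For $r\ge\eps$ this follows from (b). Put $\sigma=N^{-9/(10(d-1))}$, and let $(h,h')$ be first $(\eps,\sigma)$ and then $(\sigma,\delta)$. Up to logarithms, the scales $(\eps,\sigma,\delta)$ are
\[(N^{-1/2},N^{-9/10},N^{-7/4})\ \text{ if }d=2,\qquad(N^{-1/3},N^{-9/20},N^{-7/8})\ \text{ if }d=3.\]
In each case $h^2+h^{3-d}/N\le N^{-1/50}h'$ for large $N$.

Assume \eqref{eq:triples} for radii at least $h$, and let $r\in[h',h]$. Set $s=(t-h^2)_+$ and $Z_j=X_j(s)+B_j(t)-B_j(s)$. On $\Omega_t$ we have $|X_j(t)-Z_j|\le r$. It is therefore enough to count the triples of points $Z_j$ of diameter at most $3r$. If $s=0$, we use \eqref{eq:indtriples}.

If $s>0$, then given $\cF_s$ the vector $(Z_j-Z_i,Z_k-Z_i)$ is Gaussian in $\R^{2d}$, with covariance between $h^2\,\mathrm{Id}$ and $3h^2\,\mathrm{Id}$. A triple whose diameter at time $s$ lies in $[(n-1)h,nh]$ is thus counted with conditional probability at most $C(r/h)^{2d}e^{-cn^2}$. Consequently
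\[\mathcal T(t,r)\le C(r/h)^{2d}\sum_{n\ge1}e^{-cn^2}\,\mathcal T(s,nh)\lesssim N^3r^{2d},\]
which proves \eqref{eq:triples}.

Suppose that \eqref{eq:modulus} and \eqref{eq:disp} hold, and that some triple has diameter less than $3\delta$ at a time before $\tau$. At the preceding multiple of $\delta^2$, its diameter is at most $3\lambda\delta$. By \eqref{eq:triples}, the probability of this event is $\lesssim\delta^{-2}N^3\delta^{2d}=N^{-1/2}$.
\end{proof}

\subsection{The coupling estimate}

\begin{lemma}\label{lem:coupling}
Outside a negligible event, $D(t)\lesssim\eps$ for all $t<\tau$.
\end{lemma}

\begin{proof}
All pathwise bounds below are asserted for $t<\tau$, on the event where the conclusions of Lemmas \ref{lem:binary} and \ref{lem:density} hold. We will apply Lemma \ref{lem:conc} $O(N)$ times for each fixed $t$. Call $t$ \emph{bad} if one of these applications fails, and \emph{good} otherwise. Each $t$ is bad with probability at most $N^{-10}$. By Fubini's theorem and Markov's inequality, we may assume that the set of bad times has measure at most $N^{-5}$.

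\step{1}{Consistency and a rough bound.}
Write $b_i-\bar b_i=G_i+E_i$, where
\[G_i=\frac1N\sum_{j\ne i}\big(w_{ij}K_\eps(X_i-X_j)-\bar w_{ij}K_\eps(\bar X_i-\bar X_j)\big).\]
By \eqref{eq:moll} and \eqref{eq:sums}, replacing $K$ by $K_\eps$ changes $b_i$ by at most $C(F_i+\lambda\eps)$. By \eqref{eq:sums2}, it changes $\bar b_i$ by at most $C\lambda\eps$. After this replacement, the term $j=i$ of $\bar b_i$ is at most $C\eps^{1-d}/N\le C\eps$. The other terms form the conditional expectation of $\frac1N\sum_{j\ne i}\bar w_{ij}K_\eps(\bar X_i-\bar X_j)$ given the path $\bar X_i$. Lemma \ref{lem:conc}(ii), applied conditionally on that path, gives $|E_i|\le C(F_i+\lambda\eps)$ at good times.

At bad times we use $|b_i-\bar b_i|\le C(\lambda+F_i)$. By Lemma \ref{lem:binary}, there is a deterministic $\eta$ with $\eps\le\eta\lesssim\eps$ such that
\begin{equation}\label{eq:increment}
|\Delta_i(t)-\Delta_i(s)|\le\eta+\int_s^t|G_i(r)|\one_{r\text{ good}}\,dr,\qquad s<t<\tau.
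\end{equation}
Since $\Phi$ is Lipschitz, $|w_{ij}-\bar w_{ij}|\le CD$. Hence \eqref{eq:lip} and \eqref{eq:sums} give
\begin{equation}\label{eq:rough}
|G_i(t)|\le C\lambda D(t).
\end{equation}
Used in Gr\"onwall's lemma, this bound would lose a factor $N^{CT}$, so we have to improve it.

\step{2}{Freezing the differences.}
Fix $t\ge\lambda^{-2}$. Set $s=t-\lambda^{-2}$ and $Z_j=\bar X_j(t)+\Delta_j(s)$. By \eqref{eq:increment} and \eqref{eq:rough},
\begin{equation}\label{eq:XZ}
|X_j(t)-Z_j|\le\eta+C\lambda^{-1}D(t).
\end{equation}
We condition on $\cF_s$, on the $\cF_s$-measurable event that $s<\tau$ and that $m_s$ and $\bar m_s$ are $\Lambda$-spread at scale $\eps$. The variables $\bar X_j(t)$ are conditionally independent. By Lemma \ref{lem:gauss}, they have densities $p_j$ with
\begin{equation}\label{eq:pj}
|p_j(y)-g_{\lambda^{-2}}(y-\bar X_j(s))|\le C\lambda^{-1}g_{2\lambda^{-2}}(y-\bar X_j(s)).
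\end{equation}
The averaged conditional densities of $(\bar X_j(t))$ and $(Z_j)$ are therefore at most $Cg_{2\lambda^{-2}}*\bar m_s$ and $Cg_{2\lambda^{-2}}*m_s$, and both are bounded. By Lemma \ref{lem:conc}(i), the empirical measure of the $Z_j$ is $C$-spread at scale $\eps$ if $t$ is good.

Let $H_{ij}=K_\eps(Z_i-Z_j)-K_\eps(\bar X_i(t)-\bar X_j(t))$. With all sums over $j\ne i$,
\begin{align*}
G_i(t)={}&\frac1N\sum(w_{ij}(t)-\bar w_{ij}(t))\,K_\eps(X_i(t)-X_j(t))\\
&+\frac1N\sum\bar w_{ij}(t)\big(K_\eps(X_i(t)-X_j(t))-K_\eps(Z_i-Z_j)\big)\\
&+\frac1N\sum(\bar w_{ij}(t)-\bar w_{ij}(s))H_{ij}+\frac1N\sum\bar w_{ij}(s)H_{ij}.
\end{align*}
We estimate the first three sums by \eqref{eq:lip} and \eqref{eq:sums}. The first is at most $CD(t)$. By \eqref{eq:XZ}, the second is at most $C\lambda\eta+CD(t)$. The weights are Lipschitz in time, so the third is at most $C\lambda^{-1}D(t)$.

\step{3}{Averaging the last sum.}
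We condition in addition on $x=\bar X_i(t)$, which fixes $z=Z_i$. The terms of the last sum are then independent. We apply Lemma \ref{lem:conc}(ii) to each of the two parts of $H_{ij}$. At good times, the sum is within $2\lambda\eps$ of its conditional expectation
\[\frac1N\sum_{j\ne i}\bar w_{ij}(s)\int\big(K_\eps(z-y-\Delta_j(s))-K_\eps(x-y)\big)\,p_j(y)\,dy.\]
The two arguments of $K_\eps$ differ by at most $2D(t)$. By \eqref{eq:lip} and \eqref{eq:pj}, replacing $p_j$ by the Gaussian costs at most
\[C\lambda^{-1}D(t)\big(k_\eps*g_{2\lambda^{-2}}*m_s(z)+k_\eps*g_{2\lambda^{-2}}*\bar m_s(x)\big)\le CD(t).\]
After this replacement the integral equals $K_h(z-X_j(s))-K_h(x-\bar X_j(s))$, where $h^2=\eps^2+\lambda^{-2}$. The resulting sum is at most
\[CD(t)\big(k_h*m_s(z)+k_h*\bar m_s(x)\big)\le CD(t)\log\lambda.\]
We have shown that $|G_i(t)|\le C\lambda\eta+CD(t)\log\lambda$ at good times $t\ge\lambda^{-2}$. We insert this bound in \eqref{eq:increment}, and use \eqref{eq:rough} at earlier times:
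\[D(t)\le C\lambda\eta+C\int_0^t\big(\log\lambda+\lambda\one_{r<\lambda^{-2}}\big)D(r)\,dr.\]
Gr\"onwall's lemma gives $D(t)\le C\lambda^{1+CT}\eta\lesssim\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:independence}}

Outside a negligible event, the following bounds hold at time $0$ and at all times $t<\tau$: $D(t)\le\ell/2$, the measure $m_t$ is $\Lambda$-spread at scale $\eps$, every triple has diameter at least $3\delta$, and $\max_i\int_0^tF_i\le1/2$. If $\tau<\zeta\wedge T$, continuity of the paths implies that (a)--(d) hold on an interval extending beyond $\tau$. This is impossible, so $\tau=\zeta\wedge T$.

It remains to exclude $\zeta\le T$ on this event. In that case the drifts are integrable on $[0,\zeta)$ by \eqref{eq:bF} and (d), so all positions converge as $t\uparrow\zeta$. Some distance $R_{ij}$ tends to zero, and by (c) the other agents stay away from this pair. By Assumption \ref{as:K}(ii), $v_{ij}$ is then bounded from below near $\zeta$.

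This event has probability zero. Indeed, for an integer $n$ let $f_n(r)=\int_r^1u^{1-d}e^{nu}\,du$. By \eqref{eq:radial}, the drift of $f_n(R_{ij})$ is $f_n'(R_{ij})(v_{ij}+n)$. Start from a rational time $s<\zeta$ with $R_{ij}(s)<1$, and stop when $R_{ij}\ge1$ or $v_{ij}<-n$. The stopped process is a nonnegative local supermartingale, so it almost surely stays bounded. Since $f_n(0+)=\infty$, a countable union over $s,n,i,j$ proves the assertion.

Hence $\zeta>T=\tau$ outside a negligible event. Lemma \ref{lem:coupling} and the bound $|w_{ij}-\bar w_{ij}|\le CD$ give \eqref{eq:rate}.\qed

\section{Well-posedness of the singular McKean--Vlasov system}\label{sec:wp}

For $a>0$ the kernel $K_a$ is bounded and Lipschitz. For such kernels, and initial laws with integrable second moment, \eqref{eq:limit} has a unique solution \cite[Section 4]{CP}. We first bound its density independently of $a$.

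\begin{proposition}\label{prop:apriori}
There is $M=M(d,T,L)$ such that, for all admissible data and all $0<a\le1$, the solution with kernel $K_a$ satisfies $\sup_{t\le T}\|\rho_t\|_\infty\le M$.
\end{proposition}

\begin{proof}
Let $A(t)=\sup_y\kappa*\rho_t(y)$ and $A_*=\sup_{t\le T}A(t)\ge1$. For fixed $a$ the drift is bounded, so $A_*<\infty$ by Lemma \ref{lem:gauss}. Since $|K_a|\le C\kappa$, the drift at time $t$ is at most $CA(t)$, with $C$ independent of $a$. It suffices to prove $A_*\le C$, because Lemma \ref{lem:gauss} then gives $\rho_t\le Cg_{2t}*\rho_0\le CL$. Note that $\kappa^{5/4}$ is locally integrable for $d\le3$.

\step{1}{Short times.}
We apply Lemma \ref{lem:nash}(i) with $v=0$, and then Jensen's inequality in the label and the initial point. This gives
\[A(t)\le\|\kappa^{5/4}*g_t*\rho_0\|_\infty^{4/5}\exp\Big(C\int_0^tA^2\,ds\Big)\le C_1\exp\Big(C_1\int_0^tA^2\,ds\Big).\]
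Hence $A\le2C_1$ on $[0,t_0]$, for some $t_0\in(0,1]$ depending only on $d,T,L$.

\step{2}{Freezing the weights.}
Let $t\in[t_0,T]$, $\theta=\min(t_0,A_*^{-2/3})$ and $s=t-\theta$. Fix $\xi$, and condition on the past of $X^\xi$ up to time $s$. For $r\in[s,t]$ define
\[v(r,y)=\int_0^1\int_{\cC}\int_{\cI_0}\Phi_s(X^\xi,\gamma,w)\,(K^{\rm s}*g_{a^2})(y-\gamma(r))\,q_0^{\xi,\xi'}(dw)\,\mu^{\xi'}(d\gamma)\,d\xi'.\]
Under the conditioning this vector field is deterministic, and it is bounded together with its spatial derivatives. Since $\Phi_s$ takes values in $\cI$, Assumption \ref{as:K}(ii) gives $\divop v\ge0$.

On $[s,t]$ the drift of $X^\xi$ equals $v(r,X^\xi(r))+u_r$. As $|\Phi_r-\Phi_s|\le C\theta$ and $K^{\rm b}$ is bounded, we have $|u_r|\le C(\theta A_*+1)$. Our choice of $\theta$ ensures that $\theta(\theta A_*+1)^2\le4$.

A probability density $p\le C\theta^{-d/2}$ satisfies $\kappa^{5/4}*p\le C\theta^{-5(d-1)/8}$, as one sees by splitting the integral at radius $\sqrt\theta$. The two parts of Lemma \ref{lem:nash} therefore give, for every $y$,
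\[\E\,\kappa(y-X^\xi(t))\le C\theta^{-(d-1)/2}\le C\big(1+A_*^{(d-1)/3}\big).\]
We integrate in $\xi$ and combine the result with Step 1. This yields $A_*\le C(1+A_*^{2/3})$, and so $A_*\le C$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\mu$ and $\tilde\mu$ solve \eqref{eq:limit} with kernels $K_a$ and $K_{\tilde a}$, where $a,\tilde a\in[0,1]$, and with admissible data $(\mu_0,q_0)$ and $(\tilde\mu_0,\tilde q_0)$. Assume that both total densities are at most $M$. Set
\[\mathcal G=\int_0^T\int_0^1\int_{\cC}\big|b_a^\xi[\mu,q_0]-b_a^\xi[\mu,\tilde q_0]\big|(t,x)\,\mu^\xi(dx)\,d\xi\,dt.\]
Then $d_1(\mu,\tilde\mu)\le\Theta\big(d_1(\mu_0,\tilde\mu_0)+\mathcal G+a+\tilde a\big)$, where $\Theta$ depends only on $d,T,L,M$, and $\Theta(r)\to\Theta(0)=0$ as $r\to0$.
\end{lemma}

\begin{proof}
Choose optimal couplings of the initial laws, measurably in $\xi$, and drive $X^\xi$ and $\tilde X^\xi$ by the same Brownian motion. Let $\pi^\xi$ be their joint law, and put
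\[\pi=\int_0^1\pi^\xi\,d\xi,\qquad u(t)=\int\|x-\tilde x\|_t\,\pi(dx,d\tilde x).\]
In the drift of $X^\xi$ we replace $q_0$ by $\tilde q_0$, at total cost $\mathcal G$. At time $t$ we then replace both kernels by $K_h$, where $h=\min(1,u(t)+a+\tilde a)$. By Lemma \ref{lem:frozen} this costs $C\omega(h)$. If $h=0$ there is nothing left to estimate. Otherwise \eqref{eq:lip} bounds the remaining averaged difference of drifts by
\[C\iint\big(\|x-\tilde x\|_t+\|\gamma-\tilde\gamma\|_t\big)\big(k_h(x(t)-\gamma(t))+k_h(\tilde x(t)-\tilde\gamma(t))\big)\,\pi(dx,d\tilde x)\,\pi(d\gamma,d\tilde\gamma).\]
In each term we first integrate over the pair of paths that does not appear in the norm. By \eqref{eq:sums}, the expression is at most $Cu(t)\log(e+1/h)$. Therefore
\[u(t)\le d_1(\mu_0,\tilde\mu_0)+\mathcal G+C\int_0^t\omega(u(s)+a+\tilde a)\,ds.\]
Osgood's lemma applied to $u+a+\tilde a$ concludes the proof.
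\end{proof}

\begin{proposition}\label{prop:wp}
For all admissible data, \eqref{eq:limit} has a unique bounded solution. Its total density is at most the constant $M$ of Proposition \ref{prop:apriori}.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{lem:compare} with $a=\tilde a=0$. By Proposition \ref{prop:apriori} and the same lemma, the solutions $\mu^a$ with kernels $K_a$ are Cauchy for $d_1$ as $a\to0$. Their limit $\mu$ inherits the density bound. For $a\le h\le1$, Lemma \ref{lem:frozen} and the Lipschitz continuity of $K_h$ give
\[\sup_{\xi,t,x}\big|b_a^\xi[\mu^a,q_0]-b^\xi[\mu,q_0]\big|(t,x)\le C\omega(h)+C_h\,d_1(\mu^a,\mu).\]
The drifts thus converge uniformly. By Lemma \ref{lem:frozen} and Osgood's lemma, so do the solutions with a given initial value and noise. Hence, for almost every $\xi$, $\mu^\xi$ is the law of the solution with drift $b^\xi[\mu,q_0]$.
\end{proof}

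\section{Stability of the singular McKean--Vlasov system}\label{sec:stability}

The next lemma is a version of the separation of variables in \cite[Section 5]{CP}.

\begin{lemma}\label{lem:cut}
Let $(\mu^\xi)$ be a measurable family of laws on $\cC$, and let $q^n,q$ be probability-graphons on $\cI_0$ with $d_\square(q^n,q)\to0$. Then
\[\sup_{\|\Pi\|_{\BL}\le1}\int_0^1\int_{\cC}\Big|\int_0^1\int_{\cC}\int_{\cI_0}\Pi(x,\gamma,w)\,(q^n-q)^{\xi,\xi'}(dw)\,\mu^{\xi'}(d\gamma)\,d\xi'\Big|\,\mu^\xi(dx)\,d\xi\longrightarrow0.\]
\end{lemma}

\begin{proof}
Given $\eta>0$, choose disjoint Borel sets $S_1,\dots,S_m\subset\cC$ of diameter at most $\eta$, whose union has mass at least $1-\eta$ under $\int\mu^\xi d\xi$. Choose $x_k\in S_k$. Replacing $\Pi$ by
\[\sum_{k,l}\one_{S_k}(x)\one_{S_l}(\gamma)\,\Pi(x_k,x_l,w)\]
changes the integral by at most $C\eta$. We bound each of the resulting terms by \eqref{eq:cutop}, with $\psi(\xi')=\mu^{\xi'}(S_l)$. The supremum is thus at most $C\eta+4m^2d_\square(q^n,q)$.
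\end{proof}

\begin{proposition}\label{prop:stability}
Let $(\mu_0^n,q_0^n)$ and $(\mu_0,q_0)$ be admissible, with $d_1(\mu_0^n,\mu_0)+d_\square(q_0^n,q_0)\to0$. Then the corresponding bounded solutions satisfy
\[d_1(\mu^n,\mu)+\sup_{t\le T}d_\square(q_t^n,q_t)\longrightarrow0.\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:compare} to $\mu$ and $\mu^n$ with $a=\tilde a=0$, and call $\mathcal G_n$ the corresponding error. Replacing $K$ by $K_h$ changes $\mathcal G_n$ by at most $C\omega(h)$, uniformly in $n$. For fixed $h$, the functions $\Phi_t(x,\gamma,w)K_h(x(t)-\gamma(t))$ are bounded and Lipschitz, uniformly in $t$. Lemma \ref{lem:cut} gives $\limsup_n\mathcal G_n\le C\omega(h)$. Hence $\mathcal G_n\to0$, and $d_1(\mu^n,\mu)\to0$.

If $\|\phi\|_{\BL}\le1$, then $\|\phi\circ\Phi_t\|_{\BL}\le C$. Replacing $\mu^n$ by $\mu$ in the definition of $q_t^n$ therefore costs at most $Cd_1(\mu^n,\mu)$ in the cut distance. The remaining difference tends to zero uniformly in $t$, by Lemma \ref{lem:cut} applied to $\phi\circ\Phi_t$.
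\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Part (i) of Theorem \ref{thm:main} is Proposition \ref{prop:wp}. Applied to the data \eqref{eq:stepdata}, it provides the hypothesis of Proposition \ref{prop:independence} with $M$ independent of $N$. This proves part (ii).

We now state part (iii) precisely. Define the random families
\[\hat\mu^{N,\xi}=\delta_{X_i}\in\mathcal P(\cC),\qquad\hat q_t^{N,\xi,\xi'}=\delta_{w_{ij}(t)},\qquad(\xi,\xi')\in I_i^N\times I_j^N.\]
On the event that a collision occurs in $[0,T]$ they may be defined in any measurable way, since the probability of that event tends to zero.

\begin{theorem}\label{thm:complete}
Consider a sequence of systems \eqref{eq:particles} satisfying Assumptions \ref{as:K}--\ref{as:X}, with fixed $K$, $\Gamma$, $\cI$ and $L$. Along a subsequence, and after relabeling, the data \eqref{eq:stepdata} converge for $d_1+d_\square$ to admissible data $(\mu_0,q_0)$. Along any sequence for which this happens, the equally relabeled empirical objects satisfy
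\begin{align*}
\int_0^1d_{\BL}(\E\hat\mu^{N,\xi},\mu^\xi)\,d\xi&\to0,&\E\,d_{\BL}(\hat\mu^N,\mu)&\to0,\\
\sup_{t\le T}d_\square(\E\hat q_t^N,q_t)&\to0,&\sup_{t\le T}\E\,d_{\BL}(\hat q_t^N,q_t)&\to0,
\end{align*}
where $\mu$ is the bounded solution of \eqref{eq:limit} with data $(\mu_0,q_0)$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:compact} and the remark after it. All the distances in the statement are bounded. By Theorem \ref{thm:main}(ii), we may therefore replace $(X_i,w_{ij})$ by $(\bar X_i,\bar w_{ij})$ in the empirical objects, at cost $C(\log N)^CN^{-1/3}$.

\step{1}{Convergence of the expectations.}
After this replacement, $\E\hat\mu^N$ is the solution $\mu^N$ of \eqref{eq:limit} with the relabeled data \eqref{eq:stepdata}. By independence, $\E\hat q_t^N$ equals the corresponding $q_t^N$ outside the diagonal blocks, whose total measure is $1/N$. Proposition \ref{prop:stability} gives the two limits on the left.

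\step{2}{Concentration.}
The integral of a bounded test function against $\hat\mu^N$ is a sum of $N$ independent terms of size $O(1/N)$. The integral against $\hat q_t^N$ is a sum of $N^2$ terms of size $O(N^{-2})$, and two of these terms are independent unless they share an agent. Both variances are $O(1/N)$, uniformly in $t$.

Narrow convergence on $\cC\times[0,1]$ is determined by countably many bounded Lipschitz functions. Hence $\hat\mu^N\to\mu$ in probability, which gives the first limit on the right. The measures $\hat q_t^N$ and $q_t$ live on a fixed compact set. On that set, the unit ball of $\|\cdot\|_{\BL}$ has, for every accuracy, a finite uniform net made of linear combinations of functions $\phi(w)\one_S(\xi)\one_{S'}(\xi')$ with $\phi$ Lipschitz. Step 1 and the variance bound apply to these functions uniformly in $t$, and give the last limit.
\end{proof}

\section{Special cases and an extension}\label{sec:special}

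\subsection{Special cases}\phantom{=}

\medskip
$\diamond$ \textbf{Coulomb gases on networks.}
Take $K(x)=x/|x|^d$, nonnegative initial weights and $\Gamma(x,y,0)\ge0$. A typical rule is the Hebbian one, $\Gamma(x,y,w)=H(x,y,w)-w$ with $H$ nonnegative, bounded and Lipschitz. For $\Gamma=0$, the time marginals of the limit solve
\[\partial_t\mu_t^\xi+\divop\Big(\mu_t^\xi\int_0^1W(\xi,\xi')\,K*\mu_t^{\xi'}\,d\xi'\Big)=\nu\Delta\mu_t^\xi,\qquad W(\xi,\xi')=\int w\,q_0^{\xi,\xi'}(dw).\]
Thus Theorem \ref{thm:main} applies to the adjacency matrices of any sequence of directed graphs. It also applies to the Riesz forces $x/|x|^{s+2}$ with $-1\le s\le d-2$, and to the screened force $-\nabla(e^{-|x|}/|x|)$ in $\R^3$, which differs from the Coulomb force by a bounded field.

\medskip
$\diamond$ \textbf{Point vortices.}
For the Biot--Savart kernel, $x\cdot K=0$ and $\divop K=0$. The weights may therefore change sign during the evolution. If $\Gamma=0$ and $w_{ij}$ is the circulation of the $j$-th vortex, we recover the vortex approximation of the Navier--Stokes equation \cite{FHM,JW,Os}. In that case \eqref{eq:rate} controls all trajectories at once, at the rate $(\log N)^CN^{-1/2}$, for a merely bounded initial density.

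\medskip
$\diamond$ \textbf{Random initial weights.}
Suppose that the $w_{ij}^0\in\cI_0$ are random, and independent of the initial positions and the noises. Our constants do not depend on the initial weights, so Theorem \ref{thm:main}(ii) holds conditionally on them, whatever their joint law.

If they are also mutually independent, as in \cite{CP}, then $d_\square(q_0^N,\E q_0^N)\to0$ almost surely. This follows from Hoeffding's inequality, with a union bound over the $4^N$ pairs of sets of agents and a finite net of test functions. We apply Theorem \ref{thm:compact} to $(\mu_0^N,\E q_0^N)$ and then Theorem \ref{thm:complete} conditionally on the weights. The four limits hold with a deterministic $(\mu,q_t)$.

\subsection{Planar forces of arbitrary sign}

In dimension two, the coupling estimate does not use the sign of the interaction. The next statement covers Keller--Segel attraction and Coulomb forces with signed weights. The mollification only serves to define the dynamics, and its scale may be arbitrarily small.

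\begin{proposition}
Let $d=2$, and let Assumptions \ref{as:K}(i), \ref{as:G} and \ref{as:X} hold. Replace $K$ by $K_a$ in \eqref{eq:particles} and in its independent projection, where $a=a_N\in(0,1]$ is arbitrary. If the total density of the independent projection is at most $M$ on $[0,T]$, then Theorem \ref{thm:main}(ii) holds with a constant that depends on $M$ but not on $a$. There is a time $t_0>0$, independent of $N$ and $a$, up to which this density bound always holds with $M=M(\nu,L)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:kernel}, the kernels $K_a$ satisfy Assumption \ref{as:K}(i) uniformly in $a$. For $d=2$, Section \ref{sec:independence} uses Assumption \ref{as:K}(ii) only once, to know that $v_{ij}$ is bounded from below near an isolated binary collision. This is automatic for a bounded kernel, and the size of the bound plays no role. The last assertion follows from Step 1 in the proof of Proposition \ref{prop:apriori}, which uses no sign condition, and Lemma \ref{lem:gauss}.
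\end{proof}

Our arguments do not cover $\nu=0$, attractive Coulomb forces in dimension three, or Coulomb forces in dimension four and higher. We do not claim that the exponent $1/3$ is optimal for the coupling of trajectories when $d=3$.

\appendix
\section{Two estimates for It\^o processes}\label{app}

\begin{lemma}\label{lem:gauss}
Let $Y_t=y+\int_0^tu_s\,ds+B_t$, where $u$ is progressive and $|u|\le A$. For $0<t\le T$, the law of $Y_t$ has a density $p_t$, and
\[|p_t-g_t(\cdot-y)|\le C\sqrt t\,g_{2t}(\cdot-y),\qquad C=C(d,A,T).\]
In particular, $p_t\le Cg_{2t}(\cdot-y)$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $g_{t-s}*\phi(Y_s)$ for a test function $\phi$, and use $|\nabla g_r|\le Cr^{-1/2}g_{2r}$. As an inequality between measures, this gives
\[|p_t-g_t(\cdot-y)|\le CA\int_0^t(t-s)^{-1/2}\,g_{2(t-s)}*p_s\,ds.\]
We iterate, using $g_s\le2^{d/2}g_{2s}$ and the semigroup property. For $n\ge1$, the $n$-th term is at most $(CA\sqrt t)^n(n!)^{-1/2}g_{2t}(\cdot-y)$. The mass of the remainder has the same numerical bound, and so tends to zero. Summing the series proves the claim.
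\end{proof}

\begin{lemma}\label{lem:nash}
Let $v(t,x)$ be continuous, and bounded together with its spatial derivatives. Let
\[dZ=v(t,Z)\,dt+dB,\qquad dY=(v(t,Y)+u_t)\,dt+dB,\qquad Y_0=Z_0=y,\]
where $u$ is progressive and $|u_t|\le\bar u(t)$ for a bounded deterministic function $\bar u$.
\begin{enumerate}[label=(\roman*)]
\item For every measurable $f\ge0$,
\[\E f(Y_t)\le\big(\E f(Z_t)^{5/4}\big)^{4/5}\exp\Big(2\int_0^t\bar u^2\,ds\Big).\]
\item If $\divop v\ge0$, the density of $Z_t$ is at most $C(d)\,t^{-d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Girsanov's theorem, $Y$ has the law of $Z$ under an equivalent measure $\tilde\PP$. The density $d\PP/d\tilde\PP$ on $\cF_t$ has $L^5(\tilde\PP)$ norm at most $\exp(2\int_0^t\bar u^2)$. H\"older's inequality gives (i).

For (ii) we follow Nash \cite{Na}. Let $p\ge0$ solve either the forward equation $\partial_tp=\frac12\Delta p-\divop(vp)$, or its adjoint with time reversed. Since $\divop v\ge0$, in both cases $\|p\|_1$ is nonincreasing and $\frac d{dt}\|p\|_2^2\le-\|\nabla p\|_2^2$. Nash's inequality $\|p\|_2^{2+4/d}\le C\|\nabla p\|_2^2\|p\|_1^{4/d}$ shows that, over a time $t/2$, both evolutions map $L^1$ to $L^2$ with norm at most $Ct^{-d/4}$. By duality the forward evolution also maps $L^2$ to $L^\infty$ with that norm. Composing the two halves of $[0,t]$ proves (ii).
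\end{proof}

\end{document}
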